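\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,euscript,times}
\usepackage[matrix,arrow]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\fp}{fp}
\newcommand{\A}{\EuScript A}
\newcommand{\B}{\EuScript B}
\newcommand{\F}{\EuScript F}
\newcommand{\C}{\mathcal C}
\newcommand{\W}{\mathcal W}
\newcommand{\HH}{\mathfrak H}
\newcommand{\spn}[1]{\langle #1\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Skolem hulls and Shelah's singular compactness theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shelah proved that an abelian group of singular cardinality is free as soon as its subgroups of smaller cardinality are. Beke and Rosick\'y extended this to functors between accessible categories. We give a short, self-contained proof of their theorem. The usual proofs obtain a filtration of the given object from a two-dimensional array of subobjects, all of whose columns must be built together. Here the filtration is written down in advance: its terms consist of the elements definable from ordinals below a given cardinal. It is continuous by definition, and each of its links is checked separately.
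\end{abstract}
\maketitle

\section*{Introduction}
Let $X$ be an abelian group whose cardinality $\lambda$ is singular. Shelah~\cite{S1} discovered that $X$ is free if all its subgroups of cardinality below $\lambda$ are free, and that other algebras, transversals and coloring numbers of graphs behave in the same way. He found a simpler proof in 1977, published much later as~\cite{S2}. This second proof is the ancestor of those of Hodges~\cite{H} and Eklof~\cite{E}. Starting from Hodges's account, Beke and Rosick\'y~\cite{BR} united the classical cases in one statement about a functor $F:\A\to\B$, where $\A$ is thought of as a category of bases and $F$ as a free construction. Informally, it reads as follows.

\textsl{Singular compactness theorem (functorial form):} Suppose that $F$ preserves filtered colimits and has a basis extension property. An object of large singular size lies in the image of $F$ whenever enough of its smaller subobjects do.

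To prove such a theorem, one writes $X$ as the union of a continuous chain $X_i$, $i<\cf\lambda$, in which each term is a `free factor' of the next. The difficulty is that these demands interfere. Enlarging $X_i$ to fit a basis of $X_{i+1}$ calls for a new basis of $X_i$, and disturbs continuity if $i$ is a limit. The proofs just mentioned therefore correct all the $X_i$ together, $\omega$ times over, keeping track of enumerations of the approximations so that continuity is restored in the end.

The point of this article is that the chain can be fixed before any basis is chosen. Take a continuous sequence of cardinals $\lambda_i$ converging to $\lambda$, and put
\[ X_i=\{x\in X\mid x\text{ is definable from ordinals below }\lambda_i\}, \]
definability being understood in a large, well-ordered fragment of the universe. This chain is visibly continuous. Since there are only countably many formulas, $X_{i+1}$ is a countable union of sets definable from $i$. Cover these sets, one after another, by a chain of bases that are again definable from $i$. The colimit of this chain is a basis of $X_{i+1}$, and its part definable from ordinals below $\lambda_i$ is a basis of $X_i$.

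That the covering can be continued for $\omega$ steps is an idea of Shelah's, which we keep and prove in full. From the literature we take only textbook facts on accessible categories and elementary submodels. The relation to earlier proofs is discussed at the end of section~\ref{chain}.

\section{The main theorem}
We begin with the terminology of~\cite{BR}. Given $F:\A\to\B$, an object of $\B$ is \textsl{in the image of $F$} if it is isomorphic to some $F(A)$.

\begin{defn}
\textsl{$F$-structures extend along morphisms} if to each morphism $g:A_1\to A_2$ of $\A$ and each isomorphism $u:F(A)\to F(A_1)$ there correspond a morphism $f:A\to A'$ and an isomorphism $v:F(A')\to F(A_2)$ with $v\circ F(f)=F(g)\circ u$.
\end{defn}

\begin{defn}
Let $\kappa$ be regular. A collection $\F$ of subobjects of $X$ is a \textsl{dense $\kappa$-filter} if
\begin{itemize}
\item[-] each $\kappa$-presentable subobject of $X$ lies in a $\kappa$-presentable member of $\F$, and
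\item[-] the colimit of any directed system of at most $\kappa$ many $\kappa$-presentable members of $\F$ is a member of $\F$.
\end{itemize}
\end{defn}

Three cardinals enter the statement. An object $X$ has \textsl{size} $\|X\|=\lambda$ if $\lambda^+$ is the least regular $\kappa$ for which $X$ is $\kappa$-presentable. Next, $\mu_F$ is the least regular $\mu$ such that both categories are $\mu$-accessible and $F$ preserves $\kappa$-presentability for every regular $\kappa\geq\mu$. Finally, $\fp\B$ is a skeleton of the category of finitely presentable objects of $\B$, and $\card(\fp\B)$ is the number of its morphisms plus $\aleph_0$.

\begin{thm}[Beke and Rosick\'y {\cite[Theorem~1.6]{BR}}]\label{main}
Let $F:\A\to\B$ preserve filtered colimits, where $\A$ is accessible and has filtered colimits, and $\B$ is finitely accessible. Let $X\in\B$ have size $\lambda>\max\{\mu_F,\card(\fp\B)\}$. Suppose that
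\begin{itemize}
\item[(i)] $\lambda$ is singular;
\item[(ii)] for some $\phi<\lambda$ and every regular $\kappa$ with $\phi<\kappa<\lambda$, there is a dense $\kappa$-filter of subobjects of $X$ whose members are in the image of $F$;
\item[(iii)] $F$-structures extend along morphisms.
\end{itemize}
Then $X$ belongs to the image of $F$.
\end{thm}

These hypotheses are in force from now on. Section~\ref{prelim} translates them into the language of elements and bases, and shows how to restrict a basis to an elementary submodel. Section~\ref{block} extracts from (ii) a family of subobjects that can be enlarged indefinitely. The theorem is proved in section~\ref{chain}.

\section{Preliminaries on bases and submodels}\label{prelim}
\subsection{Elements and sizes of objects}
Put $\C=\fp\B$. By the representation theorem for accessible categories \cite[2.24--2.26]{AR}, we may take $\B$ to be the category of \textsl{flat} presheaves on $\C$, those whose category of elements is filtered. This is a full subcategory of the presheaves, containing the representables and closed under filtered colimits.

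We use the same letter for a presheaf and for the disjoint union of its values, and write $|B|$ for the cardinality of that set. Thus filtered colimits in $\B$ are computed on elements, monomorphisms are the injective morphisms, and isomorphisms are the bijective ones. Subobjects of $X$ are certain subsets of $X$, and their directed colimits are unions.

\begin{lemma}\label{size}
Let $B\in\B$ and $\kappa\geq\card(\C)$.
\begin{itemize}
\item[(a)] Each subset of $B$ of cardinality $\leq\kappa$ lies in a subobject of cardinality $\leq\kappa$.
\item[(b)] $B$ is $\kappa^+$-presentable if and only if $|B|\leq\kappa$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Close the subset under the action of $\C$. Then, for each of the at most $\kappa$ finite diagrams on these elements in the category of elements of $B$, add the vertex of a cocone. Repeating this $\omega$ times gives a flat subpresheaf of cardinality $\leq\kappa$.

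(b) By (a), $B$ is the $\kappa^+$-directed union of its subobjects of cardinality $\leq\kappa$. If $B$ is $\kappa^+$-presentable, its identity factors through one of them. Conversely, if $|B|\leq\kappa$ then $B$ is the colimit of a diagram of representables with at most $\kappa$ arrows, indexed by its category of elements. A colimit of this size of $\kappa^+$-presentable objects is $\kappa^+$-presentable \cite[1.16]{AR}.
\end{proof}

\subsection{Bases and their spans}
\begin{defn}
A \textsl{basis} is a pair $a=(A,p)$ with $A\in\A$ and $p:F(A)\to X$ a monomorphism. Its \textsl{span} $\spn a\subseteq X$ is the image of $p$. A \textsl{morphism of bases} $(A,p)\to(A',p')$ is a morphism $f:A\to A'$ with $p'\circ F(f)=p$. For $U,V\subseteq X$, write $U\lhd V$ if there is a morphism of bases $a\to b$ with $\spn a=U$ and $\spn b=V$.
\end{defn}

The spans are exactly the subobjects of $X$ in the image of $F$. So our task is to find a basis with span $X$.

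\begin{example}
Let $F$ be the free abelian group functor on the category of sets and injections. A basis is then a linearly independent family in $X$. For subgroups $U\subseteq V$, the relation $U\lhd V$ says that $U$ and $V/U$ are free.
\end{example}

\begin{lemma}\label{bases}
\textup{(a)} Every non-empty chain of bases has a colimit, whose span is the union of the spans.

\textup{(b)} If $a$ is a basis and $\spn a\lhd V$, there is a morphism $a\to b$ with $\spn b=V$.
\end{lemma}

\begin{proof}
(a) Given a chain $(A_i,p_i)$, let $A$ be the colimit of the $A_i$. Then $F(A)$ is the colimit of the sets $F(A_i)$, so the injections $p_i$ induce an injection $p:F(A)\to X$ onto the union of their images. The basis $(A,p)$ is the required colimit.

(b) Let $a=(A,p)$, and let $g:(A_1,p_1)\to(A_2,p_2)$ witness $\spn a\lhd V$. Since $p$ and $p_1$ have the same image, $p=p_1u$ for an isomorphism $u:F(A)\to F(A_1)$. Take $f:A\to A'$ and $v:F(A')\to F(A_2)$ from (iii), and put $b=(A',p_2v)$. Then $\spn b=V$ and $p_2vF(f)=p_2F(g)u=p$.
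\end{proof}

\subsection{Restricting bases to elementary submodels}
Let $\A_0$ be a skeleton of the category of $\mu_F$-presentable objects of $\A$. For every $A\in\A$, the comma category $\A_0/A$ is small and filtered, and $A$ is the colimit of its projection to $\A$ \cite[2.8]{AR}. Using (i), fix a continuous, strictly increasing sequence of cardinals $\lambda_i$, $i<\cf\lambda$, with supremum $\lambda$ and with
\[ \lambda_0\geq\max\{\cf\lambda,\ \mu_F,\ \card(\C),\ \phi\}. \]
By Lemma~\ref{size}(b), $|F(D)|\leq\lambda_0$ for all $D\in\A_0$.

As usual, large categories and functors are classes defined from a set parameter. By the reflection theorem \cite[12.14]{J}, any finitely many formulas are absolute for $V_\chi$ for arbitrarily large limit ordinals $\chi$. Fix such a $\chi>\lambda$ for the finitely many assertions about sets, $\A$ and $F$ to which elementarity is applied below, so large that $V_\chi$ contains the parameter, $\C$, $\A_0$, $X$ and the sequence $(\lambda_i)$. Let $\HH$ be $(V_\chi,\in)$ expanded by constants for these five objects and by a well-ordering of $V_\chi$. Its language is finite.

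By a \textsl{model} we mean an elementary submodel $M$ of $\HH$ with $\lambda_0\subseteq M$. A model containing a set $S$ also contains a bijection $|S|\to S$. Hence, for any cardinal $\kappa$,
\begin{equation}\label{small}
S\in M,\quad |S|\leq\kappa,\quad \kappa\subseteq M\qquad\Longrightarrow\qquad S\subseteq M.
\end{equation}

\begin{lemma}\label{restrict}
To each model $M$ and each basis $a\in M$ one can assign a morphism of bases $a^M\to a$ in such a way that
\begin{itemize}
\item[(a)] $\spn{a^M}=\spn a\cap M$;
\item[(b)] a morphism $a\to b$ that lies in $M$, together with $a$ and $b$, induces a morphism $a^M\to b^M$ making the evident square commute;
\item[(c)] an inclusion of models $M\subseteq N$ induces a morphism $a^M\to a^N$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $a=(A,p)$, and let $I$ consist of the objects and morphisms of $\A_0/A$ that belong to $M$. By elementarity, $I$ is a filtered subcategory. Let $A^M$ be the colimit of the projection $I\to\A$, let $e:A^M\to A$ be the induced morphism, and put $a^M=(A^M,p\circ F(e))$.

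Since $F$ preserves filtered colimits, the elements of $F(A)$ are represented by pairs $(d,x)$ with $d:D\to A$ in $\A_0/A$ and $x\in F(D)$. Two pairs represent the same element exactly when a cospan in $\A_0/A$ identifies them. The same description applies to $F(A^M)$, with $I$ in place of $\A_0/A$. If $d\in M$ then $F(D)\subseteq M$ by \eqref{small}, so the pairs occurring for $F(A^M)$ are precisely those in $M$.

Now apply elementarity twice. If a cospan identifies two pairs from $M$, then so does a cospan from $M$; hence $F(e)$ is injective. An element of $F(A)$ is represented by a pair from $M$ if and only if it belongs to $M$; hence $F(e)$ has image $F(A)\cap M$. Since $p$ is an injection belonging to $M$, it follows that $a^M$ is a basis with span $\spn a\cap M$.

Composition with $a\to b$ in (b), and inclusion in (c), are functors between the index categories that commute with the projections to $\A$. They induce morphisms between the colimits. These are compatible with the morphisms $e$, and are therefore morphisms of bases.
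\end{proof}

\section{Families that cannot be blocked}\label{block}
Write $P_\kappa$ for the set of subsets of $X$ of cardinality at most $\kappa$. Adapting a term from~\cite{BR}, say that $\W\subseteq P_\kappa$ \textsl{cannot be blocked} if for each $U\in\W$ and $S\in P_\kappa$ there is $V\in\W$ with $U\lhd V$ and $S\subseteq V$. Note that the members of such a family are spans. The following is the only use of (ii). The rank argument is Shelah's \cite[\S2]{S2}.

\begin{prop}\label{unblocked}
If $\lambda_0\leq\kappa<\lambda$, some non-empty $\W\subseteq P_\kappa$ cannot be blocked.
\end{prop}

\begin{proof}
Suppose not. Then every non-empty $\W\subseteq P_\kappa$ has a member $U$ for which there is a set $s(U)\in P_\kappa$ such that no $V\in\W$ satisfies $U\lhd V$ and $s(U)\subseteq V$. Starting with $P_\kappa$, delete such members one at a time until nothing remains, and let $\rho(U)$ be the ordinal stage at which $U$ is deleted. For $U,V\in P_\kappa$ we have
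\begin{equation}\label{drop}
U\lhd V\ \text{ and }\ s(U)\subseteq V\qquad\Longrightarrow\qquad\rho(V)<\rho(U).
\end{equation}

Since $\phi<\kappa^+<\lambda$, assumption (ii) gives a dense $\kappa^+$-filter $\F$ consisting of spans. By Lemma~\ref{size}, its $\kappa^+$-presentable members are those in $P_\kappa$, and each set in $P_\kappa$ lies in one of them. So there is a continuous chain $C=(C_\alpha)_{\alpha<\kappa^+}$ in $\F\cap P_\kappa$ with $s(C_\alpha)\subseteq C_{\alpha+1}$. Its union belongs to $\F$, and is thus the span of a basis $a$, which we may take in $V_\chi$.

Choose models $N_0\subseteq N_1\subseteq\cdots$ of cardinality $\kappa$ such that $\kappa\cup\{a,C\}\subseteq N_0$ and $\delta_n=N_n\cap\kappa^+$ is an element of $N_{n+1}$. By \eqref{small}, each $\delta_n$ is an ordinal. It is a limit ordinal, and $\delta_n<\delta_{n+1}<\kappa^+$. Moreover
\[ \spn a\cap N_n=\bigcup_{\alpha<\delta_n}C_\alpha=C_{\delta_n}, \]
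where in the first equality $\subseteq$ holds by elementarity and $\supseteq$ by \eqref{small}. Lemma~\ref{restrict}(a),(c) gives $C_{\delta_n}\lhd C_{\delta_{n+1}}$. As $s(C_{\delta_n})\subseteq C_{\delta_{n+1}}$, the ordinals $\rho(C_{\delta_n})$ decrease forever by \eqref{drop}, which is absurd.
\end{proof}

\section{The definable chain}\label{chain}
For $i<\cf\lambda$, let $M_i$ be the Skolem hull of $\lambda_i$, that is, the set of elements definable in $\HH$ from finitely many ordinals below $\lambda_i$. Since $\HH$ carries a well-ordering, the $M_i$ are models, and they form a continuous chain. Put
\[ X_i=X\cap M_i. \]
The union of the $M_i$ is a model including $\lambda$, and $|X|\leq\lambda$ by Lemma~\ref{size}(b). So, by \eqref{small}, the $X_i$ form a continuous chain with union $X$.

\begin{prop}\label{link}
$X_i\lhd X_{i+1}$ for every $i<\cf\lambda$.
\end{prop}

\begin{proof}
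Write $M=M_i$ and $\kappa=\lambda_{i+1}$. Since $i<\cf\lambda\leq\lambda_0$, we have $i\in M$ and hence $\kappa\in M$. (This is where singularity is essential.) By Prop.~\ref{unblocked} and elementarity, there is a non-empty $\W\subseteq P_\kappa$ in $M$ that cannot be blocked.

List the formulas in the language of $\HH$ as $\psi_n(x,\bar y)$, $n<\omega$. Let $S_n$ be the set of those $x\in X$ that are the unique solution in $\HH$ of $\psi_n(x,\bar\alpha)$ for some tuple $\bar\alpha$ of ordinals below $\kappa$. Then $S_n\in P_\kappa$ and $\bigcup_nS_n=X_{i+1}$. Each single $S_n$ is an element of $V_\chi$ definable in $\HH$ from $\kappa$, so $S_n\in M$.

Pick a basis $a_0\in M$ with span in $\W$. Given a basis $a_n\in M$ with span in $\W$, the choice of $\W$ and Lemma~\ref{bases}(b) provide a morphism $a_n\to a_{n+1}$ with
\[ S_n\subseteq\spn{a_{n+1}}\in\W. \]
As $a_n$, $S_n$ and $\W$ belong to $M$, we can take this morphism and its target in $M$. (The sequence as a whole need not belong to $M$.) Each $\spn{a_n}$ is an element of $M_{i+1}$ of cardinality at most $\kappa$, hence a subset of $M_{i+1}$ by \eqref{small}. Therefore $\bigcup_n\spn{a_n}=X_{i+1}$.

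Lemma~\ref{restrict} now gives a commutative ladder of bases
\[ \xymatrix{
a_0^M\ar[r]\ar[d] & a_1^M\ar[r]\ar[d] & a_2^M\ar[r]\ar[d] & \cdots\\
a_0\ar[r] & a_1\ar[r] & a_2\ar[r] & \cdots } \]
By Lemma~\ref{bases}(a), the colimit of the lower row has span $X_{i+1}$, and the colimit of the upper row has span $\bigcup_n(\spn{a_n}\cap M)=X_{i+1}\cap M=X_i$. The induced morphism between the colimits witnesses $X_i\lhd X_{i+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Construct a chain of bases $b_i$, $i<\cf\lambda$, with $\spn{b_i}=X_i$. The basis $b_0$ exists because $X_0\lhd X_1$. At successors use Prop.~\ref{link} and Lemma~\ref{bases}(b). At limits use Lemma~\ref{bases}(a) and the continuity of the $X_i$. The colimit $(A,p)$ of this chain has span $X$, so $p:F(A)\to X$ is an isomorphism.
\end{proof}

\subsection{Comparison with earlier proofs}
Several ingredients above are not new. Prop.~\ref{unblocked} corresponds to Hypothesis~I of~\cite{S2}, which Shelah verifies with an ordinal rank; it appears as a game in \cite{H}, \cite{E} and \cite[\S3]{BR}. The closing induction is the usual one, cf.\ \cite[Lemma~2.4]{BR}. Elementary submodels already occur in the axioms of~\cite{S1}, and Skolem hulls in a well-ordered fragment of the universe are a standard tool of Shelah's cardinal arithmetic. Lemma~\ref{restrict} is close to a result of Cox, Kamsma and Rosick\'y \cite[\S2]{CKR}, who show that restriction to an elementary submodel commutes with colimits of models of a limit theory.

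What we have not found in the literature is Prop.~\ref{link}: the hulls of the $\lambda_i$, with no adjustment, already form the required filtration. It replaces the central construction of the earlier proofs. In \cite[\S1]{S2} that construction is a simultaneous recursion for arrays of sets indexed by $\cf\lambda\times\omega$. Each row is re-enumerated to make the next one continuous, and neighboring columns are coupled through the winning strategies of a second game (Hypothesis~II), for which the reader is referred to~\cite{S1}. In \cite[\S4]{BR} it is a diagram of three interleaved arrays of subobjects subject to six conditions. Here no choice made for one link affects any other. Continuity holds because a definition has finitely many parameters, and neighboring terms fit together because the bases covering $X_{i+1}$ are elements of $M_i$.

The categorical part of the argument shrinks as well. Lemma~\ref{restrict} is functorial, so it yields the whole ladder at once, whereas \cite{BR} obtains each rung from a back-and-forth comparison of two filtered diagrams. Also, we never need the subobjects of $X$ to form a lattice. The proof in~\cite{BR} uses distributivity of that lattice, and so first treats presheaf categories and then transfers the theorem to a general $\B$. That second stage is not needed here.

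\end{document}
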